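\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,url}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ngen}{\overline{\gamma}}
\newcommand{\ndel}{\overline{\delta}}

\title{The genus of all but finitely many rook's graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The genus of the $n$-prism $K_n\times K_2$ was determined by Ringel and Sun. We extend their formula to the rook's graphs $K_n\times K_m$ and prove it for all but finitely many pairs $(m,n)$, including every pair in which neither number is $5$, $9$, or $1$ modulo $3$. We also find the nonorientable genus for all but finitely many pairs, and both genera of $K_n\times T$ for every tree $T$ whose maximum degree is small compared to $n$.
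\end{abstract}

\section{Introduction}

By the Map Color Theorem~\cite{Ringel-MapColor}, the genus of the complete graph $K_n$ is $\lceil (n-3)(n-4)/12\rceil$, the least value that Euler's equation allows. A Cartesian product of complete graphs has no triangular embedding, so a finer count is needed even to guess its genus $\gamma$. Ringel~\cite{Ringel-nPrism} made this count for the prism $K_n\times K_2$ and attained his bound in ten of the twelve residue classes of $n$. Sun~\cite{Sun-Prism} solved the other two and discovered by computer that $n=9$, like $n=5$, is an exception.

\begin{theorem}[Ringel~\cite{Ringel-nPrism}, Sun~\cite{Sun-Prism}]
For $n\geq 2$, the genus of $K_n\times K_2$ is $\lceil (n-2)(n-3)/6\rceil$, unless $n$ is $5$ or $9$, when it is larger by one.
\label{thm-prism}
\end{theorem}

We replace $K_2$ by an arbitrary complete graph. The product $K_n\times K_m$ is called a \emph{rook's graph}, and it is the line graph of $K_{m,n}$. Put
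$$\delta_k=\begin{cases}3 & \text{if } k=5 \text{ or } 9,\\ 2&\text{if } k\equiv 1\pmod 3,\\ 0&\text{otherwise.}\end{cases}$$

\begin{theorem}
There is an absolute constant $n_1$ such that, for $m,n\geq 2$,
\begin{equation}
\gamma(K_n\times K_m)=1+\left\lceil\frac{mn(m+n-7)+\max(n\delta_m,\,m\delta_n)}{12}\right\rceil
\label{eq-main}
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $\delta_m=\delta_n=0$;
\item[(b)] $\max(m,n)\geq n_1$.
\end{itemize}
\label{thm-main}
\end{theorem}

For $m=2$, formula~\eqref{eq-main} is precisely Theorem~\ref{thm-prism}, with both of its exceptions. These exceptions are therefore the first members of two infinite families: the genus of $K_n\times K_5$ or $K_n\times K_9$ exceeds the counting bound by about $n/4$.

We know of no pair for which \eqref{eq-main} fails, and we prove that it is always a lower bound. We have not computed $n_1$, however, and equality remains open for finitely many pairs with $m,n\geq3$ and $\delta_m+\delta_n>0$. Theorem~\ref{thm-prism} and some of the embeddings behind it are used in our proof and are not reproved.

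The same methods give two more formulas. Let $\ngen$ denote the nonorientable genus, and let $\ndel_k$ be $2$ if $k\equiv1\pmod 3$ and $0$ otherwise.

\begin{theorem}
For all but finitely many pairs $m,n\geq2$,
$$\ngen(K_n\times K_m)=2+\left\lceil\frac{mn(m+n-7)+\max(n\ndel_m,\,m\ndel_n)}{6}\right\rceil.$$
\label{thm-non}
\end{theorem}

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $T$ be a tree with $m\geq2$ vertices and maximum degree $\Delta$, and let $n\geq C\Delta$. For each vertex $v$ of $T$, let $r_v\in\{0,1,2\}$ be the residue of $n(n-1-\deg v)$ modulo $3$. Then
$$\ngen(K_n\times T)=2+\frac{mn(n-3)-4n+2\sum_v r_v}{6}\quad\text{and}\quad \gamma(K_n\times T)=\left\lceil\frac{\ngen(K_n\times T)}{2}\right\rceil.$$
\label{thm-tree}
\end{theorem}

In particular, one threshold on $n$ serves for paths of every length. Among products with paths longer than $K_2$, the genus of $K_4\times P_3$ was recently found by Badgett, Millichap, and Noguchi~\cite{BMN}.

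Part (a) of Theorem~\ref{thm-main} is proved by an explicit construction. Embedding a line graph by combining an embedding of the original graph with embeddings of complete graphs is an old idea (see B\'enard~\cite{Benard} for early work on the genus of line graphs), and we claim no novelty when $K_{m+1}$ and $K_{n+1}$ both have triangular embeddings. For the other residues we need embeddings of $K_{m,n}$ with split vertices, which we build using Bouchet's diamond sum~\cite{Bouchet,KSZ}.

For part (b), we choose the nontriangular faces first and then complete each copy of $K_n$ with triangles. The completion uses a decomposition theorem of Glock, K\"uhn, Lo, Montgomery, and Osthus~\cite{GKLMO} and the absorption method. The plan of reserving a random set of edges, together with a structure that can absorb whatever is left of it, comes from design theory (see Keevash~\cite{Keevash} and Delcourt and Postle~\cite{DelcourtPostle}). Our absorbers consist of edge flips and the six-edge handles familiar from the work of Jungerman and Ringel~\cite{JungermanRingel}.

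\section{Background}

We use the standard theory of cellular embeddings, as presented in Gross and Tucker~\cite{GrossTucker}. Graphs are simple, except that a few edges will be doubled in Section~\ref{sec-large}. If $G$ has vertices $1,\dots,m$, then the Cartesian product $K_n\times G$ has vertices $(v,j)$, where $1\leq v\leq m$ and $1\leq j\leq n$. Fixing $v$ gives a \emph{row}, which is a copy of $K_n$, and fixing $j$ gives a \emph{column}, which is a copy of $G$.

The \emph{excess} of a family $\cF$ of closed walks is $x(\cF)=\sum_{f\in\cF}(|f|-3)$, where $|f|$ is the length of $f$. The excess of an embedding is that of its faces. Let $h$ be the Euler genus of the surface, so that $h=2g$ for the orientable surface of genus $g$. For an embedding of a connected graph with excess $x$, Euler's equation reads
\begin{equation}
3h=6-3|V|+|E|+x.
\label{eq-euler}
\end{equation}
For $K_n\times K_m$ with $s$ extra edges, this becomes
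\begin{equation}
6h=12+mn(m+n-8)+2(x+s).
\label{eq-rook}
\end{equation}

\subsection{Patches}

Every edge gives two opposite arcs. Let $\cF$ be a family of directed closed walks that together use each arc at most once. A \emph{corner} at $v$ is a passage of one of the walks through $v$. The \emph{link} of $v$ is the digraph on the edges at $v$ that has a step from $e$ to $e'$ for each corner entering along $e$ and leaving along $e'$. The family is the set of faces of an orientable embedding exactly when every arc is used and every link is a single cycle. If the graph is disconnected, each component has its own surface.

Call $\cF$ \emph{open} if no link contains a cycle. Each link is then a disjoint union of paths, possibly trivial ones, which we call \emph{fans}. The unused arcs form the \emph{boundary} of $\cF$. A fan at $v$ begins at a boundary arc leaving $v$ and ends at a boundary arc entering $v$, so the number of fans at $v$ equals both the indegree and the outdegree of $v$ in the boundary. By arranging the fans at each vertex in a cycle, we extend $\cF$ to the faces of an orientable embedding, at the cost of one new corner per fan. Conversely, deleting from an embedding a set of faces that meets every vertex leaves an open family.

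A \emph{patch} is an open family of triangles. Following Sun~\cite{Sun-Prism}, a set of faces is a \emph{cotriangular patchwork} if it has exactly one corner at each vertex and all faces outside it are triangular. Equivalently, the faces outside it form a patch with one fan at each vertex.

\subsection{The genus lower bound for rook's graphs}

Write
$$x_0=\frac{mn+\max(n\delta_m,\,m\delta_n)}{2},$$
and define $\overline{x}_0$ in the same way from $\ndel$. We refine Ringel's count~\cite{Ringel-nPrism} by looking at one column at a time.

\begin{proposition}
For $m,n\geq2$, every embedding of $K_n\times K_m$ has excess at least $\overline{x}_0$, and every orientable embedding has excess at least $x_0$.
\label{prop-lower}
\end{proposition}
\begin{proof}
All faces have length at least $3$. Call a face \emph{mixed} if it uses both row edges and column edges. Its projections to the two factors are closed walks, so it has at least two sides of each kind. If it has $k$ column sides, its excess is therefore at least $k-1\geq k/2$.

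Fix a column. Let $b$ be the number of sides of its edges that lie on mixed faces, and let $e$ be the total excess of the faces contained in it. At each of its vertices, at least two corners lie between a row edge and a column edge, so $b\geq m$. Counting all sides in the column gives $b+e\equiv m(m-1)\pmod 3$. Thus $b+e-m$ is nonnegative and congruent to $m(m-2)\equiv\ndel_m\pmod3$.

Suppose that the embedding is orientable and $b+e=m$. Then the faces contained in the column form a patch with $m$ boundary arcs, so $K_m$ has an orientable embedding with a cotriangular patchwork. Ringel's reflection (see \cite[\S3]{Sun-Prism}) turns it into an embedding of $K_m\times K_2$ of genus exactly $(m-2)(m-3)/6$. By Theorem~\ref{thm-prism}, $m$ is not $5$ or $9$. Hence $b+e\geq m+\delta_m$ for every $m$ in the orientable case.

The excess of the embedding is at least the sum of $b/2+e$ over the $n$ columns. This is at least $n(m+\ndel_m)/2$, and at least $n(m+\delta_m)/2$ in the orientable case. The same argument applies to the rows.
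\end{proof}

Substituting into \eqref{eq-rook} gives the lower bounds in Theorems~\ref{thm-main} and~\ref{thm-non}, as well as the following criterion.

\begin{corollary}
If $K_n\times K_m$, with $s\geq 0$ extra edges, has an orientable embedding whose excess $x$ satisfies $x+s<x_0+6$, then \eqref{eq-main} holds. If it has a nonorientable embedding with $x+s<\overline{x}_0+3$, then the formula of Theorem~\ref{thm-non} holds.
\label{cor-enough}
\end{corollary}

\section{Generalizing Ringel's reflection}\label{sec-frames}

Ringel's reflection joins two mirror images of a patchwork by tubes of quadrilaterals. With more than two rows, the quadrilaterals are organized by an embedding of a bipartite graph.

A \emph{type} is a list of integers, each at least $2$. Let $\lambda$ and $\mu$ be types with sums $n$ and $m$. Regard the edges of $K_{m,n}$ as the cells of a grid with $m$ rows and $n$ columns. Split each row vertex into vertices whose degrees are listed by $\lambda$, and each column vertex into vertices whose degrees are listed by $\mu$. An orientable embedding of such a graph is a \emph{$(\lambda,\mu)$-frame}. In other words, a frame is a pair of permutations $\rho,\sigma$ of the cells, where $\rho$ acts on every row with cycle type $\lambda$ and $\sigma$ acts on every column with cycle type $\mu$. Its faces are traced by applying $\rho$ and $\sigma$ alternately, and they have length at least $4$. The \emph{waste} of the frame is $\sum_f(|f|-4)$.

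\begin{lemma}
Suppose that $K_n$ and $K_m$ have orientable embeddings with cotriangular patchworks whose face lengths are $\lambda$ and $\mu$. If there is a $(\lambda,\mu)$-frame of waste $w$, then $K_n\times K_m$ has an orientable embedding of excess $mn/2+3w/4$.
\label{lem-frame}
\end{lemma}
\begin{proof}
Embed each row and each column so that the faces of its patchwork are the cycles of $\rho$ or $\sigma$ in it, and keep only the triangles outside the patchworks. Each face of the frame, read as a sequence of cells, is a closed walk in $K_n\times K_m$, and these walks use each remaining arc once. The link of a cell $p$ runs through the row fan from $\rho(p)$ to $\rho^{-1}(p)$, steps to $\sigma(p)$, runs through the column fan to $\sigma^{-1}(p)$, and returns to $\rho(p)$. So we have an embedding. The frame has $(2mn-w)/4$ faces, and the excess is this number plus $w$.
\end{proof}

Call a type \emph{good} if it has a single entry, or if it is $(a,b)$ where $b$ is even and either $b\equiv2\pmod4$ or $a\geq4$.

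\begin{proposition}
If $k\geq3$ and $\delta_k=0$, then $K_k$ has an orientable embedding with a cotriangular patchwork whose face lengths form a good type.
\label{prop-known}
\end{proposition}
\begin{proof}
For $k\equiv2,3,6,11\pmod{12}$, delete a vertex from a triangular embedding of $K_{k+1}$~\cite{Ringel-MapColor}. In the other cases there is an orientable triangular embedding of a \emph{split-complete graph}, which consists of $K_k$ and two more vertices whose neighborhoods partition $V(K_k)$. We delete these two vertices.

For $k\equiv0,8\pmod{12}$, both can be taken to have degree $k/2$, which is even and at least $4$. See \cite[\S6.5]{Ringel-MapColor} for $k\equiv8$, and Jungerman~\cite{Jungerman-Thesis} and Sun~\cite{Sun-Index2} for $k\equiv0$. For $k\equiv5,9\pmod{12}$ and $k>9$, the embeddings are given in \cite[\S5]{Sun-Prism}. Here one degree $a\geq 3$ is odd and the other degree $b$ is even, and if $a=3$, then $b\equiv2\pmod4$.
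\end{proof}

Frames can be combined by \emph{diamond sums}. Take two frames with the same column type, the second of waste $0$, and choose a column in each. Identify their rows so that the permutations in the chosen columns are mutually inverse, and delete both columns. In each row, replace the cycles $(p,p_1,\dots,p_{a-1})$ and $(q,q_1,\dots,q_{b-1})$ through the deleted cells $p$ and $q$ by the cycle $(p_1,\dots,p_{a-1},q_1,\dots,q_{b-1})$ of length $a+b-2$.

Suppose that a face of the first frame passes from row $u$ to row $v$ through the deleted column. In the second frame, a quadrilateral passes from $v$ to $u$ through the deleted column and returns through another column $d$. After the sum, this quadrilateral is gone, and the first face passes from $u$ to $v$ through $d$. No other changes occur, so the sum has the same waste as the first frame. Diamond sums along rows are defined symmetrically.

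\begin{lemma}
For every type $\mu$, there is a $((4,4),\mu)$-frame of waste $0$ with two marked columns that lie in different cycles of $\rho$ in every row.
\label{lem-cube}
\end{lemma}
\begin{proof}
Frames on disjoint sets of rows can be stacked with their marked columns aligned, so we may assume that $\mu=(m)$. For $m=2$, take two planar copies of $K_{2,4}$. For $m=3$, take the vertex-face incidence graph of the cube, which quadrangulates the sphere. The columns are the eight vertices of the cube, the rows are the three pairs of opposite faces, and we mark two antipodal vertices.

To pass from $m$ to $m+1$, take a diamond sum with the cube frame along a row. Each of the two chosen rows has one marked cell in each of its $4$-cycles, so the columns can be identified in a way that respects the marks.
\end{proof}

\begin{proposition}
If $\lambda$ and $\mu$ are good, then there is a $(\lambda,\mu)$-frame of waste at most $6$.
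\label{prop-frames}
\end{proposition}
\begin{proof}
Ringel~\cite{Ringel-Bip} proved that $K_{a,b}$ has genus $g=\lceil(a-2)(b-2)/4\rceil$ for $a,b\geq2$. Such an embedding is an $((a),(b))$-frame of waste $8g-2(a-2)(b-2)\leq6$, and the waste is $0$ if $a$ or $b$ is $2$ modulo $4$. By stacking, we get a $((b),\mu)$-frame $Z_b$ of waste $0$ for every type $\mu$ and every $b\equiv2\pmod4$.

Fix $\mu$, and suppose that for every $a\geq2$ there is an $((a),\mu)$-frame $A_a$ of waste at most $6$. We claim that there is then a $(\lambda,\mu)$-frame of waste at most $6$ for every good $\lambda=(a,b)$. If $b\equiv2\pmod4$, place $A_a$ and $Z_b$ side by side. Otherwise $4\mid b$ and $a\geq4$. Start with the frame of Lemma~\ref{lem-cube}, and take its diamond sum with $Z_{b-2}$ at one marked column. The result has waste $0$ and row type $(4,b)$, and in every row the other marked column lies in the untouched $4$-cycle. A diamond sum with $A_{a-2}$ at that column proves the claim.

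The claim first gives the proposition when $\mu$ has a single entry. Exchanging rows and columns gives it when $\lambda$ has a single entry, and a second application of the claim gives it in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
By Theorem~\ref{thm-prism}, we may assume that $m,n\geq3$. Lemma~\ref{lem-frame} and Propositions~\ref{prop-known} and~\ref{prop-frames} give an orientable embedding of excess at most $x_0+9/2$, so Corollary~\ref{cor-enough} applies.
\end{proof}

\section{Prescribing faces}

When $\delta_m>0$, each column has extra sides on mixed faces, and the rows must accommodate them. The following theorem gives us the necessary freedom.

\begin{theorem}
There are constants $c>0$ and $n_0$ with the following property. Let $n\geq n_0$, and let $\cW$ be a family of pairwise edge-disjoint directed closed trails in $K_n$ with at most $cn$ corners at each vertex.
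\begin{itemize}
\item[(a)] If $\binom n2+x(\cW)\equiv3n\pmod6$, then $K_n$ has an orientable embedding in which the members of $\cW$ are faces and all other faces are triangular.
\item[(b)] If $\binom n2+x(\cW)\equiv0\pmod3$, then $K_n$ has such a nonorientable embedding.
\end{itemize}
\label{thm-complete}
\end{theorem}

Most of the edges will be covered by means of a special case of \cite[Corollary 1.6]{GKLMO}.

\begin{theorem}[Glock, K\"uhn, Lo, Montgomery, and Osthus~\cite{GKLMO}]
Let $F$ be a $4$-colorable graph whose degrees have greatest common divisor $1$, and let $n$ be sufficiently large in terms of $F$. If an $n$-vertex graph has minimum degree at least $(1-10^{-5})n$ and its number of edges is divisible by $|E(F)|$, then its edges can be partitioned into copies of $F$.
\label{thm-gklmo}
\end{theorem}

We also use the standard triangular embedding of $K_{t,t,t}$ (see Ringel and Youngs~\cite{RY-Tripartite}). Its faces are $[a_i,b_j,c_{i+j}]$ and $[c_{i+j+1},b_j,a_i]$ for $i,j\in\Z_t$. When $t$ is odd, the faces of the first kind fall into $t$ \emph{classes} according to the value of $j-i$, and each class partitions the vertex set. Deleting one class leaves the \emph{standard patch}, which has one fan at each vertex.

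The next lemma removes unwanted faces. We say that a triangle is \emph{$Y$-joined} to a set of vertices if the graph $Y$ contains an edge from each vertex of the triangle to each vertex of the set.

\begin{lemma}
Let $H$ be an orientably embedded graph of minimum degree at least $2$, and let $Y$ be a graph on the same vertices that is edge-disjoint from $H$. Let $\cB$ be a set of nontriangular faces with at most $M$ corners in all and at most $D$ at each vertex, where $D$ is a positive integer. Let $\cT$ be a set of triangular faces, partitioned into $\kappa$ classes of vertex-disjoint triangles. Suppose that, for any four vertices, every class has more than
\begin{equation}
M/\kappa+3M/D+60D+2
\label{eq-spare}
\end{equation}
triangles $Y$-joined to them. Then, for some $Y'\subseteq Y$ of maximum degree at most $15D$, the graph $H\cup Y'$ has an orientable embedding that retains all faces outside $\cB\cup\cT$ and whose other faces are triangular.
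\label{lem-fill}
\end{lemma}
\begin{proof}
Let $[v_1,\dots,v_\ell]\in\cB$, with indices modulo $\ell$. Any three consecutive vertices are distinct. We cannot have both $v_1=v_4$ and $v_2=v_5$, since no arc is repeated, so we may assume that $v_1,\dots,v_4$ are distinct. Call these four corners the \emph{window}. Choose a face $[y_1,y_3,y_2]\in\cT$ that is joined to the window by unused edges of $Y$, with $y_1\neq v_5,v_6$. Replace the two faces by
\begin{gather*}
[v_1,v_2,y_1],\ [v_2,y_2,y_1],\ [v_2,v_3,y_2],\ [v_3,y_3,y_2],\ [v_3,v_4,y_3],\ [v_4,y_1,y_3],\\
\text{and}\quad [v_1,y_1,v_4,\dots,v_\ell].
\end{gather*}
This draws seven edges of $Y$ on a tube between the two faces, and it shortens the long face by one. If that face is still nontriangular, repeat with the window $y_1,v_4,v_5,v_6$, whose vertices are again distinct. Treating all of $\cB$ takes at most $M$ steps.

We use no vertex as one of $y_1,y_2,y_3$ more than $D$ times. Then each vertex has at most $2D$ corners, old or new, on the faces being shortened. A corner is first in a window at most once. It disappears after being second or third, and after being fourth it is second in the next window, if there is one. So it lies in at most three windows, each of which adds at most two edges there. A vertex therefore gains at most $12D+3D=15D$ edges.

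At each step, some class has lost at most $M/\kappa$ triangles. At most $3M/D$ vertices have reached their limit, at most $60D$ are joined to the window by an edge added earlier, and we also avoid $v_5$ and $v_6$. Each of these vertices rules out at most one triangle of the class, so a choice is always available.
\end{proof}

Let $S=\{a_ib_i: i\in\Z_6\}$ be a matching. An \emph{absorber} for $S$ has six further vertices $w_i$, $i\in\Z_6$, and consists of the triangles
$$[w_i,w_{i+1},a_i],\quad [w_{i+1},w_i,b_i]\quad (i\in\Z_6),\qquad [w_0,w_2,w_4],\quad [w_5,w_3,w_1].$$
These triangles form a patch. If they are faces of an embedding that does not contain the edges of $S$, then $S$ can be added as follows. Flip each edge $w_iw_{i+1}$ to $a_ib_i$. Then restore the six edges $w_iw_{i+1}$ on a handle, by replacing the last two triangles with $[w_i,w_{i+2},w_{i+1}]$ for even $i$ and $[w_{i+2},w_i,w_{i+1}]$ for odd $i$. All new faces are triangular, and no other face is affected.

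\begin{proof}[Proof of Theorem~\ref{thm-complete}]
We prove (a) in a slightly stronger form. We allow $cn+1$ corners at each vertex, and we replace $K_n$ by any graph $\Gamma$ obtained from it by deleting at most ten edges, with $|E(\Gamma)|$ in place of $\binom n2$.

This implies (b). Choose one or two disjoint copies of $K_5$ that share no edge with $\cW$. In each, delete a $5$-cycle and add the complementary $5$-cycle to $\cW$. Each copy lowers $|E|+x(\cW)$ by $3$, so one of the two choices satisfies the congruence in (a). In the resulting embedding, replace each new pentagonal face by the five-vertex triangulation of the M\"obius band, whose interior edges are the five deleted edges.

Let $q=10^7$. We choose $c$ sufficiently small, then an odd integer $k$ sufficiently large, and then $n_0$. The constants implied by $O(\cdot)$ are absolute.

\medskip\noindent\emph{Step 1: spare triangles.}
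Let $t$ be the largest odd integer not exceeding $n/(3q)$. Place $q$ vertex-disjoint copies of $K_{t,t,t}$ in $K_n$ and take their standard patches. Merging corresponding classes gives $t-1$ classes of $qt$ vertex-disjoint triangles. Discard from the patches the $O(cn^2)$ triangles that use an edge of $\cW$ or an edge missing from $\Gamma$. All but $O(cn)$ classes keep at least $n/4$ triangles. Let $\cT_1$ and $\cT_2$ be disjoint collections of $\kappa=\lceil t/4\rceil$ such classes.

An edge is \emph{taken} if it is missing from $\Gamma$, lies on $\cW$, or belongs to one of the graphs that we have chosen. By Dirac's theorem, we can choose a directed Hamiltonian cycle $\Omega$ among the edges not yet taken. At most $n/q$ edges are now taken at each vertex. As long as this number is at most $2n/q$, any four vertices are joined by untaken edges to at least $n/4-8n/q-4\geq n/5$ triangles in each class of $\cT_1$ and $\cT_2$.

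\medskip\noindent\emph{Step 2: the reserve.}
Form a graph $X$ by choosing each untaken edge independently with probability $c$. For four fixed vertices, the triangles of one class are $X$-joined to them independently. By Chernoff's inequality and a union bound, we can fix $X$ so that its maximum degree is at most $2cn$ and, for any four vertices, each class of $\cT_2$ has at least $c^{12}n/10$ triangles $X$-joined to them.

\medskip\noindent\emph{Step 3: the absorbers.}
List the edges of $X$, and insert six new edges before each one, in such a way that any seven consecutive terms of the resulting sequence $Q$ form a matching. For each set of six terms that lie among seven consecutive terms, choose an absorber. All the new edges and absorbers must use untaken edges and be mutually edge-disjoint.

This can be done greedily. There are $O(cn^2)$ choices of a vertex to make, namely the ends of the inserted edges and the vertices $w_i$. We stop choosing a vertex once it has been chosen $\lceil\sqrt c\,n\rceil$ times, which excludes $O(\sqrt c\,n)$ vertices. Each term of $Q$ belongs to at most $42$ of the sets, so only $O(\sqrt c\,n)$ edges are taken at each vertex in Steps 2 and 3. The total at each vertex thus stays below $2n/q$. Each new vertex must differ from a bounded number of earlier ones and be joined by untaken edges to at most eight of them, so a choice is always available.

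\medskip\noindent\emph{Step 4: a sparse embedding.}
Let $H_1$ consist of the taken edges of $\Gamma$ that are not in $Q$. The trails of $\cW$, the cycle $\Omega$, the triangles remaining from Step 1, and the absorbers are open families on disjoint sets of edges, so their union is open. Its boundary in $H_1$ has $O(cn^2)$ arcs. Indeed, the standard patches have at most $n$ boundary arcs, we discarded $O(cn^2)$ triangles, and there are $O(cn^2)$ other edges.

Extend the union to an embedding of $H_1$, and let $\cB$ be the set of nontriangular faces created by the extension. Apply Lemma~\ref{lem-fill} with $\cT=\cT_1$, $M=O(cn^2)$, $D=\lceil2n/q\rceil$, and $Y$ the graph of untaken edges. The quantity \eqref{eq-spare} is less than $n/5$, as required. We obtain an embedded graph $H_2$ whose faces are $\Omega$, the members of $\cW$, and triangles. These triangles include $\cT_2$ and all the absorbers.

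\medskip\noindent\emph{Step 5: the bulk of the edges.}
The edges of $\Gamma$ outside $H_2$ and $Q$ form a graph of minimum degree at least $(1-33/q)n$. Let $F$ be $K_{k,k,k}$ with one edge added inside a part. Its degrees are $2k$ and $2k+1$. After setting aside at most $3k^2$ edges, we can partition the rest into copies of $F$ by Theorem~\ref{thm-gklmo}. Each vertex lies in at most $n/(2k)$ copies.

Take the standard patch in every copy, together with all faces of $H_2$ except $\Omega$. This is an open family in $\Gamma-Q$ with at most $1+n/k+3k^2\leq2n/k$ fans at each vertex. Extend it to an embedding, and apply Lemma~\ref{lem-fill} to the nontriangular faces created by the extension, with $\cT=\cT_2$, $Y=X$, $M=2n^2/k$, and $D=\lceil n/\sqrt k\rceil$. Now \eqref{eq-spare} is $O(n/\sqrt k)$, which is less than $c^{12}n/10$.

\medskip\noindent\emph{Step 6: absorption.}
We have embedded $\Gamma-R$, where $R$ is obtained from $Q$ by deleting some edges of $X$. The faces are the members of $\cW$ and triangles, and the absorbers are intact. By \eqref{eq-euler},
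$$|E(\Gamma)|-|R|+x(\cW)\equiv3n\pmod6,$$
so $6$ divides $|R|$. Cut the sequence $R$ into consecutive sets of six. Any two edges of $X$ are separated in $Q$ by at least six terms that survive in $R$, so each of these sets lies among seven consecutive terms of $Q$. Add each set using its absorber.
\end{proof}

\section{The constructions for large $n$}\label{sec-large}

Theorem~\ref{thm-complete} reduces our problem to choosing a patch in each column. Let $G$ be a connected graph on $\{1,\dots,m\}$, where $m\geq2$. Suppose that each column of $K_n\times G$, possibly with some edges doubled, carries a patch with at most $\Delta$ fans at each vertex. Let $N(u,v)$ be the number of boundary arcs from $u$ to $v$, summed over all columns. Put $N(u)=\sum_vN(u,v)$ and $N=\sum_uN(u)$, and let $r_u\in\{0,1,2\}$ be the residue of $n(n-1)-N(u)$ modulo $3$. We impose two conditions:
\begin{itemize}
\item[(C1)] $N(u,v)=N(v,u)$ for all $u$ and $v$.
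\item[(C2)] Each $N(u,v)$ is either $0$ or greater than $20\Delta$, and the pairs with $N(u,v)>0$ form a connected graph on $\{1,\dots,m\}$.
\end{itemize}

\begin{lemma}
Suppose that (C1) and (C2) hold, $n\geq n_0$, and $\Delta+1\leq cn$. Then $K_n\times G$, with its doubled edges, has an orientable embedding of excess at most $N/2+\sum_vr_v+3$ and a nonorientable embedding of excess $N/2+\sum_vr_v$.
\label{lem-assemble}
\end{lemma}
\begin{proof}
For each $u<v$, match the boundary arcs from $u$ to $v$ with those from $v$ to $u$. An arc has at most two possible partners in its own column, so by Hall's theorem we may require that partners lie in different columns. If $u\to v$ in column $j$ is matched with $v\to u$ in column $j'$, form the \emph{rectangle}
$$[(u,j),(v,j),(v,j'),(u,j')],$$
which we abbreviate as $(j,j')$. A \emph{swap} replaces two rectangles $(j,j')$ and $(k,k')$ on the same two rows by $(j,k')$ and $(k,j')$.

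Any rectangle $(j,j')$ can be swapped so that neither new rectangle shares a row edge with any other rectangle. Indeed, each vertex is on at most $2\Delta$ rectangles. Hence there are at most $4\Delta+1$ values of $k'$ for which $k'=j$ or the edge $jk'$ is in use in row $u$ or row $v$. Likewise, at most $4\Delta+1$ values of $k$ conflict with $j'$. Each value occurs in at most two rectangles, so at most $4(4\Delta+1)\leq 20\Delta$ partners are excluded. For any other partner, the columns $j,j',k,k'$ are distinct and the swap is as claimed. By repeated swaps, we arrange that no two rectangles share a row edge.

A fan at $(v,j)$, together with the rectangle corners at its two ends, is a path in the link that leads from a row arc entering $(v,j)$ to a row arc leaving it. Declare the second arc to be the successor of the first. This divides the rectangle arcs in row $v$ into a family $\cW_v$ of edge-disjoint closed trails, with one corner for each fan. We have $x(\cW_v)=N(v)-3|\cW_v|$.

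The trails of $\cW_v$ are the cycles of a permutation of the fans in row $v$. A swap on rows $u$ and $v$ multiplies the permutations of these two rows by transpositions, so it changes the parities of $|\cW_u|$ and $|\cW_v|$ and affects no other row. By (C2), swaps of the above kind let us prescribe the parity of $|\cW_v|$ for every $v\neq m$. Since $\binom n2+N(v)+r_v\equiv3\binom n2\equiv0\pmod3$, we can arrange that
$$\binom n2+x(\cW_v)+r'_v\equiv3n\pmod6$$
for all $v$, where $r'_v=r_v$ for $v\neq m$ and $r'_m\in\{r_m,r_m+3\}$.

In row $v$, choose a cycle of length $3+r'_v$ that shares no edge with $\cW_v$, and apply Theorem~\ref{thm-complete}(a) to $\cW_v$ and this cycle. Remove the faces $\cW_v$ from all rows, and add the rectangles and the column patches. In the link of each vertex, this replaces every corner of $\cW_v$ by the path through the corresponding fan. The link is thus a single cycle containing all the edges at that vertex. There are $N/2$ rectangles, so the excess is $N/2+\sum_vr'_v$. For the nonorientable embedding, take $r'_v=r_v$ in every row and use Theorem~\ref{thm-complete}(b).
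\end{proof}

For $G=K_m$ we always take $\Delta=3$. Let $s$ be the number of doubled edges, and let $e(v)=N(v)-n$ count the \emph{extra} fans in row $v$, beyond one for each column. For $n>9$, we have $r_v=0$ exactly when $e(v)\equiv\delta_n\pmod3$. We add two more conditions:
\begin{itemize}
\item[(C3)] $e(v)\equiv\delta_n\pmod3$ for all $v\neq m$.
\item[(C4)] $N/2+s\leq\lceil x_0\rceil$.
\end{itemize}
Under (C1)--(C4), Lemma~\ref{lem-assemble} gives $x+s\leq\lceil x_0\rceil+5<x_0+6$, so \eqref{eq-main} holds.

Condition (C1) forces $N$ to be even, and this is the reason for doubling edges. Suppose that $u\to v$ and $v\to w$ are boundary arcs of a patch that belong to different fans at $v$, and that $u\neq w$, which is automatic in a simple graph. A \emph{shortcut} at $v$ adds a second edge $uw$ and the triangle $[u,v,w]$ on this new edge. The result is a patch in which the two boundary arcs have been replaced by $u\to w$. It has one fan fewer at $v$ and the same number elsewhere. Thus one shortcut makes an odd $N$ even, and the new value of $N/2+s$ is the old value of $N/2$, rounded up.

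A \emph{circulation} is an antisymmetric integer function $z$ on ordered pairs of vertices with $\sum_vz(u,v)=0$ for every $u$. Its \emph{parity} is that of $\sum_{u<v}z(u,v)$. Let $B$ be a digraph in which every indegree equals the corresponding outdegree. Its \emph{flow} is the circulation $z_B$, where $z_B(u,v)$ is the number of arcs from $u$ to $v$ minus the number from $v$ to $u$. So (C1) says that the flows of the boundaries sum to zero.

A \emph{copy} of a digraph or patch is obtained by permuting its vertices and possibly reversing all arcs. A \emph{mirror pair} consists of a copy and its reverse, and has total flow zero. Call $B$ \emph{flexible} if it has distinct vertices $a,b,a',b'$ with
\begin{equation}
z_B(a,b)+z_B(b,a')+z_B(a',b')+z_B(b',a)=\pm1.
\label{eq-flex}
\end{equation}

\begin{lemma}
Let $B$ be a flexible digraph with $\beta$ arcs, and let $z$ be a circulation on its vertex set. For every sufficiently large $t$ such that $t\beta$ has the parity of $z$, there are $t$ copies of $B$ whose flows sum to $z$ and which together have more than $60$ arcs from $u$ to $v$ for all $u\neq v$.
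\label{lem-balance}
\end{lemma}
\begin{proof}
The sums of the flows of an even number of copies form a group $\Lambda$ that is invariant under permutations of the vertices. Let $\tau=(a\,a')$ and $\tau'=(b\,b')$. Then $(1-\tau)(1-\tau')z_B$ lies in $\Lambda$, and it vanishes except between $\{a,a'\}$ and $\{b,b'\}$. By \eqref{eq-flex}, it is the flow of a directed $4$-cycle. So $\Lambda$ contains all directed $4$-cycles.

Two directed triangles that share an arc differ by a $4$-cycle. With at least four vertices available, any directed triangle can be turned into any other by changing one vertex at a time. Hence all directed triangles are congruent modulo $\Lambda$, and each is congruent to its negative. Triangles generate all circulations, so $\Lambda$ contains every even circulation.

It follows that $z\in\Lambda$ if $t$ is even, and $z-z_B\in\Lambda$ if $t$ is odd. Fix a corresponding expression for $z$, and pad it with mirror pairs, using at least $61$ through each pair of vertices.
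\end{proof}

\subsection{$m$ fixed}

\begin{lemma}
For every $m\geq3$, the graph $K_m$ has a patch with $m+\delta_m$ boundary arcs, at most three fans at each vertex, and only one fan at some vertex. For $m\geq5$, its boundary is flexible.
\label{lem-patch}
\end{lemma}
\begin{proof}
For $\delta_m=0$, use Proposition~\ref{prop-known}. The other cases are as follows.
\begin{itemize}
\item If $m\equiv1,4\pmod{12}$, take an orientable triangular embedding of $K_{m+1}-K_2$ (see \cite{Ringel-MapColor,Jungerman-KnK2}) and delete a vertex not on the missing edge. The boundary consists of a Hamiltonian cycle and both arcs of the missing edge.
\item If $m\equiv7,10\pmod{12}$ and $m\neq7$, then $K_{m+1}$ has an orientable embedding whose only nontriangular face is a $5$-cycle (Sun~\cite{Sun-FaceDist}). Deleting a vertex of that face leaves a patch with $(m-1)+3$ boundary arcs.
\item If $m=7$, take the triangles $[i,i+1,i+3]$ and $[i,i+3,i+2]$, $i\in\Z_7$, which triangulate the torus. Delete the three triangles of the first kind that contain $0$. They meet every vertex.
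\item If $m=9$, take an orientable triangular embedding of $K_{10}-K_3$ \cite[\S2.3]{Ringel-MapColor}. Delete a vertex outside the missing $K_3$, and add a directed triangle on the three missing edges.
\item If $m=5$, take $[0,1,2]$, $[2,1,3]$, $[2,3,4]$, and $[4,3,0]$.
\end{itemize}

For $m=5$, the vertices $0,1,3,4$ satisfy \eqref{eq-flex}. A directed cycle $0,1,\dots,m-1$ with $m\geq5$ is flexible because of $0,1,4,2$, and this covers $m=6$.

Let $m\geq7$, and call a vertex \emph{plain} if it has one fan. There are at least four plain vertices. Some boundary arc $a\to b$ joins two of them, because the other vertices meet at most $8$ boundary arcs when $\delta_m=2$, and at most $9$ when $m=9$. The single fan at $a$ begins and ends at different edges, so $z_B(a,b)=1$, where $B$ is the boundary. Choose a plain vertex $a'$ other than $b$ and its two neighbors in $B$. Then choose $b'$ other than $a$, $a'$, and their neighbors in $B$. The last three terms of \eqref{eq-flex} vanish.
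\end{proof}

\begin{theorem}
For each $m\geq3$, formula \eqref{eq-main} holds for all sufficiently large $n$.
\label{thm-fixed}
\end{theorem}
\begin{proof}
Let $P$ be the patch of Lemma~\ref{lem-patch}. By Theorem~\ref{thm-main}(a), two cases remain.

\medskip\noindent\emph{Case 1: $\delta_m>0$.}
Here $x_0=n(m+\delta_m)/2$, and every column starts with a copy of $P$. This patch has a vertex with one fan and a vertex with two or three fans. For each $v\neq m$, set aside two identical mirror pairs in which these vertices are labeled $v$ and $m$. Exchanging the two labels in zero, one, or both pairs runs through all residues of $e(v)$ modulo $3$. It changes neither the total flow nor $e(u)$ for $u\neq v,m$. Once the other columns are chosen, we can therefore achieve (C3).

Suppose that $m\geq5$. If $n(m+\delta_m)$ is odd, set aside one more column and make a shortcut in it. Then (C4) holds. Only boundedly many columns have been set aside, so Lemma~\ref{lem-balance} chooses the others to satisfy (C1) and (C2). Its parity hypothesis is the statement that $N$ is even.

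Suppose that $m=4$. If $n$ is even, fill the other columns with mirror pairs, at least $61$ with a boundary arc on each edge. If $n$ is odd, first use one column as follows. The boundary of $P$ consists of a cycle $1\to2\to3\to4\to1$ and the arcs $1\to3$ and $3\to1$. Shortcut $4\to1\to3$ and then $2\to3\to1$. The remaining arcs are $1\to2\to1$ and $3\to4\to3$, whose flow is zero. Fill the other columns with mirror pairs as before. Now (C1)--(C3) hold and $N/2+s=3n+1$, so Lemma~\ref{lem-assemble} gives $x+s\leq3n+6$. But $x+s$ is even by \eqref{eq-rook}, so $x+s<3n+6=x_0+6$.

\medskip\noindent\emph{Case 2: $\delta_m=0$ and $n\equiv1\pmod3$.}
Here $x_0=m(n+2)/2$. Cut the sequence $1,\dots,m,1,\dots,m$ into consecutive triples, dropping the last term if $m\equiv2\pmod3$. For each triple, give one column a copy of $P$ that has a triangle on this triple, and delete that triangle. All other columns will carry copies of $P$. Then $e(v)=2$ for $v\neq m$, and $N\leq2x_0$. If $N$ is odd, make a shortcut at the vertex $m$ in a column where it has two fans. This gives (C3) and (C4).

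For $m\geq6$, Lemma~\ref{lem-balance} gives (C1) and (C2). For $m=3$, the two special patches are empty and their boundaries have flow zero. If $n$ is odd, the shortcut changes one of these flows to a directed triangle, which we cancel with one copy of $P$. The remaining columns are filled with mirror pairs.
\end{proof}

\subsection{$m$ and $n$ both large}

When $m$ is comparable to $n$, there may be too few columns for the preceding argument. We instead apply Lemma~\ref{lem-balance} to small groups of rows and obtain the column patches from Theorem~\ref{thm-complete}.

\begin{theorem}
There is a constant $m_0$ such that \eqref{eq-main} holds whenever $m,n\geq m_0$.
\label{thm-both}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm-main}(a) and symmetry, we may assume that $m\equiv1\pmod3$, and that $n\geq m$ if $n\equiv1\pmod3$ as well. Then $x_0=n(m+2)/2$.

Each column will have three fans at one vertex, its \emph{hub}, and one fan at every other vertex. If $n\equiv1\pmod3$, the hub of column $j$ is $\min(j,m)$. Otherwise, the first $3\lfloor n/6\rfloor$ columns have hub $1$ and the rest have hub $m$. In both cases (C3) holds.

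Partition $\{1,\dots,m\}$ into intervals $R_1,\dots,R_\ell$, where $8\leq|R_\ell|\leq15$, $m\in R_\ell$, and the other intervals have size $8$. We build the boundaries from three kinds of pieces.
\begin{itemize}
\item If the hub of a column lies in $R_i$, its boundary on $R_i$ consists of three directed cycles of length at least $3$ that cover $R_i$ and pairwise meet exactly in the hub. Among columns with the same hub, we use mirror pairs of such pieces, leaving at most one unpaired.
\item For each $i<\ell$, choose $122$ columns whose hubs lie outside $R_i\cup R_{i+1}$ and which were not chosen for $i-1$. On $R_i\cup R_{i+1}$, they carry $61$ mirror pairs of a spanning cycle.
\item Every column that has no piece on $R_i$ so far is \emph{free} on $R_i$. It will carry a directed cycle spanning $R_i$.
\end{itemize}

Whatever the free cycles are, each column receives edge-disjoint directed cycles of total length $m+2$ that meet every vertex. We have $\binom m2+m+2\equiv0\pmod3$, and joining two of the cycles at the hub into one trail changes their excess by $3$. So Theorem~\ref{thm-complete}(a) applies to $K_m$ with one of these two families of trails. Deleting the prescribed faces leaves a patch with the desired boundary.

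We choose the free cycles one interval at a time, ending with $R_\ell$. Column $n$ has hub $m$, so its boundary is complete before we reach $R_\ell$. If $mn$ is odd, we construct its patch at that point and make a shortcut at $m$. This changes the boundary only within $R_\ell$. Condition (C4) now holds.

The pieces already placed on $R_i$ have a total flow that comes from at most $15$ unpaired pieces and at most one shortcut. Up to relabeling, there are only boundedly many possibilities for this flow. For large $m_0$, at least $m_0/3$ columns are free on $R_i$, and a spanning cycle of $R_i$ is flexible. Lemma~\ref{lem-balance} therefore cancels the flow, provided that its parity hypothesis holds. That hypothesis says that $n|R_i|$ is congruent modulo $2$ to the number of shortcuts in $R_i$. This is true because $|R_i|=8$ for $i<\ell$ and $|R_\ell|\equiv m\pmod2$. We obtain (C1), and the lemma and the pieces of the second kind together give (C2).
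\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Assume that $m\leq n$. Use Theorem~\ref{thm-prism} for $m=2$, Theorem~\ref{thm-both} for $m\geq m_0$, and Theorem~\ref{thm-fixed} for each of the finitely many other values of $m$.
\end{proof}

\subsection{Nonorientable surfaces}

\begin{proof}[Proof of Theorem~\ref{thm-non}]
For $m=2$ and $n\geq7$, take an embedding of $K_{n+1}$ of nonorientable genus $\lceil(n-2)(n-3)/6\rceil$ \cite{Ringel-MapColor}. Remove a small disk around one vertex and double the surface along its boundary. This is Ringel's reflection, and it embeds $K_n\times K_2$ with nonorientable genus
$$2\left\lceil\frac{(n-2)(n-3)}6\right\rceil=\left\lceil\frac{(n-2)(n-3)+\ndel_n}3\right\rceil,$$
as required.

Suppose that $m,n\geq3$ and $\ndel_m=\ndel_n=0$. Each of $K_{m+1}$ and $K_{n+1}$ triangulates some surface~\cite{Ringel-MapColor}, so $K_m$ and $K_n$ have cotriangular patchworks consisting of one face. Also, $K_{m,n}$ has nonorientable genus $\lceil(m-2)(n-2)/2\rceil$ \cite{Ringel-BipNon}, and such an embedding has waste $0$ or $2$. The construction of Lemma~\ref{lem-frame} replaces a disk around each vertex of $K_{m,n}$ by a punctured triangulation, and it needs no orientations. It gives a nonorientable embedding of excess at most $\overline{x}_0+3/2$, so Corollary~\ref{cor-enough} applies.

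In the remaining cases, patches satisfying (C1)--(C4), with $\overline{x}_0$ in place of $x_0$, give a nonorientable embedding with $x+s\leq\lceil\overline{x}_0\rceil+2$. The patches in Theorems~\ref{thm-fixed} and~\ref{thm-both} therefore suffice, except when $m=4$ and $n$ is odd, or when $m\in\{5,9\}$ and $n\equiv1\pmod3$.

For these cases, observe that the nonorientable half of Lemma~\ref{lem-assemble} does not need oriented patches. It applies to families of undirected triangles that cover each edge at most twice and whose links are unions of paths. Condition (C1) is then replaced by the requirement that the total number of unused sides over each pair $uv$ be even. Divide these sides into two equal sets, as evenly as possible within each column, and let the two sets play the roles of the arcs $u\to v$ and $v\to u$. The rectangles are chosen as before. The fans still join their row edges into edge-disjoint closed trails, which we orient arbitrarily before applying Theorem~\ref{thm-complete}(b).

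For $m=4$ and odd $n$, use no shortcuts. Instead take three copies of $P$ whose boundaries contain the three different $4$-cycles of $K_4$, which together cover every edge twice. The other columns are chosen as in Case 1 of Theorem~\ref{thm-fixed}. For $m\in\{5,9\}$, obtain $P$ by deleting a vertex from a nonorientable triangular embedding of $K_{m+1}$, and follow Case 2. To apply Lemma~\ref{lem-balance}, give each boundary an Eulerian orientation. The boundary of $P$ is a Hamiltonian cycle and hence flexible, and a total flow of zero implies the required evenness.
\end{proof}

\subsection{Trees}

\begin{proof}[Proof of Theorem~\ref{thm-tree}]
Give every column the empty patch. Then $N(u,v)=n$ for each edge $uv$ of $T$, and $N(v)=n\deg v$. For large $C$, Lemma~\ref{lem-assemble} yields a nonorientable embedding of excess $(m-1)n+\sum_vr_v$ and an orientable embedding whose excess is larger by at most $3$. By \eqref{eq-euler}, it remains to show that every embedding has excess at least $(m-1)n+\sum_vr_v$.

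The column sides of a face $f$ project to a closed walk in $T$, say of length $2k$. Repeatedly canceling a step against an adjacent reverse step pairs up these sides without crossings. Join the midpoints of paired sides by chords. This cuts $f$ into $k+1$ regions, each of which has all its corners in one row.

Give a region with $a$ row sides and $t$ chords the weight $a+2t-3$. Weights are nonnegative: if $t=0$ then $a\geq3$, and if $t=1$ then $a\geq1$, since otherwise the face would turn back along an edge at a vertex of degree greater than $1$. The weights within $f$ sum to
$$(|f|-2k)+4k-3(k+1)=|f|-3-k.$$
There are $(m-1)n$ column edges, so the excess of the embedding is $(m-1)n$ plus the total weight.

Over the regions in row $v$, the numbers $a$ sum to $n(n-1)$ and the numbers $t$ sum to $n\deg v$. The total weight of these regions is therefore congruent to $n(n-1-\deg v)$ modulo $3$. Since it is nonnegative, it is at least $r_v$.
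\end{proof}

\end{document}
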